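\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,dsfont}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vk}{\vec k_T}
\newcommand{\vD}{\vec\Delta_T}
\newcommand{\vq}{\vec\kappa}

\title{Structure and positivity of the generalized quark and gluon correlators for a target of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We parametrize the off-forward, transverse-momentum dependent quark and gluon correlators of a massive hadron of any spin $j$, at all twists. They contain $16(2j+1)^2$ quark and $36(2j+1)^2$ gluon generalized transverse-momentum dependent distributions (GTMDs). Our basis is minimal and, unlike the standard spin-$1/2$ multipole basis, produces no poles in the physical region. At leading twist and for $x>|\xi|$, we then determine exactly which values the GTMDs can take for given TMDs, assuming only the symmetries and parton-model positivity. The Cauchy--Schwarz bound is optimal when the angle between the intrinsic momenta of the two partons is an irrational multiple of $\pi$. At an angle $\pi p/q$, parity imposes further constraints and reduces the inradius of the allowed domain to $\cos(\pi/2q)$. We also obtain an optimal $t$-dependent bound on generalized parton distributions in terms of the unpolarized TMD.
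\end{abstract}

\section{Introduction}

Generalized transverse-momentum dependent distributions (GTMDs) contain the generalized parton distributions (GPDs) and the transverse-momentum dependent distributions (TMDs) as limits, and give access to parton orbital angular momentum~\cite{LPW,Hatta}. The quark GTMDs were classified for spin $0$ and $1/2$ in refs.~\cite{MMSG,MMS}. Lorc\'e and Pasquini~\cite{LP} then gave a multipole parametrization of both the quark and the gluon correlator of a spin-$1/2$ hadron, at all twists. Recent work covers the one-loop matching~\cite{Bertone}, the small-$x$ limit~\cite{Benic} and the photon target~\cite{Jana}.

For massive targets of higher spin, the classifications known to us concern limits of the correlator. Inclusive scattering~\cite{JM} and local currents~\cite{Cotogno} have been treated for any spin, and there is a general counting rule for leading-twist GPDs~\cite{Diehl}. TMDs have been classified for spin $1$~\cite{BM,Boer,KS} and, at leading twist, for spin $3/2$~\cite{LK}. GPDs have been defined for these two spins as well~\cite{Berger,CP,Fu}.

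Two difficulties are present already for the nucleon. First, ref.~\cite{LP} describes a transfer of $m$ units of orbital angular momentum by the structures $k_R^m$ and $\Delta_R^m$, where $a_R=a^1+ia^2$. For $m\geq2$ they degenerate at physical kinematics, so a smooth correlator can have singular GTMDs. Bertone et al.~\cite{Bertone}, who work in position space, change the pair for $m=3$ but keep the one for $m=2$.

Second, a parametrization does not say which values its functions can take. Positivity bounds are well developed for TMDs~\cite{BBHM} and GPDs~\cite{PST,Pob1,Pob2,Pob3}. For GTMDs, inequalities have been observed in a model~\cite{CMMM}, while it has been argued that the bounds on TMDs have no analogue~\cite{vanDaal}. We know of no determination of the allowed domain.

Here we resolve both difficulties, for any spin. We take over from ref.~\cite{LP} the classification of the parton operators and the idea of ordering amplitudes by orbital angular momentum. From Pobylitsa's work on GPDs~\cite{Pob2,Pob3} we take the idea of viewing an off-forward matrix element as a positive kernel and expressing it through a contraction.

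The paper is organized as follows. Section~\ref{sec:corr} defines the correlators. In section~\ref{sec:param} we construct a pole-free basis, characterize all bases of this type, and obtain the GTMDs for spin $j$. In section~\ref{sec:pos} we solve the leading-twist positivity constraints. Section~\ref{sec:proj} treats the TMD and GPD limits and the inequality that connects them. After the conclusions, an appendix relates our functions to those of ref.~\cite{LP}.

\section{Parton correlators for a spin-$j$ target}
\label{sec:corr}

The hadron has mass $M$ and $n=2j+1$ light-front helicity states $|p,\Lambda\rangle$. We set $P=(p'+p)/2$, $\Delta=p'-p$ and $\xi=-\Delta^+/2P^+$, and choose $\vec P_T=\vec 0$. The correlators are
\begin{equation}
W_{\Lambda'\Lambda}(x,\xi,\vk,\vD;\eta)=\int\frac{\ud z^-\ud^2z_T}{(2\pi)^3}\,e^{ixP^+z^--i\vk\cdot\vec z_T}\,\langle p',\Lambda'|\mathcal O(z)|p,\Lambda\rangle\Big|_{z^+=0},
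\end{equation}
where $\mathcal O(z)$ is one of the 16 quark or 36 gluon operators
\begin{equation}
\tfrac12\,\overline\psi(-\tfrac z2)\Gamma\,\mathcal W\,\psi(\tfrac z2),\qquad
\frac{2}{xP^+}\Tr\!\left[G^{\mu\nu}(-\tfrac z2)\,\mathcal W\,G^{\rho\sigma}(\tfrac z2)\,\mathcal W'\right].
\end{equation}
The label $\eta$ collects the directions of the staple-shaped Wilson lines, and $-\eta$ reverses all of them.

In ref.~\cite{LP} these operators are arranged by twist $t+1$ and by spin-flip number $s$, the number of $R$ indices minus the number of $L$ indices, with $a_L=a_R^*$. They form singlets $\mathcal O_0$ and pairs $\mathcal O_{\pm s}$, counted in table~\ref{tab}. Each singlet or pair carries two signs $c_{\mathsf H}$ and $c_{\mathsf P}$, listed in section 3.2 of that paper. With the arguments transformed accordingly,
\begin{itemize}
\item[-] hermitian conjugation gives $\mathcal O_s\mapsto c_{\mathsf H}\mathcal O_{-s}$;
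\item[-] the reflection $a^2\mapsto-a^2$ gives $\mathcal O_s\mapsto c_{\mathsf P}\mathcal O_{-s}$;
\item[-] time reversal combined with a rotation by $\pi$ about the 2-axis gives $\mathcal O_s\mapsto\mathcal O_s$, with $\eta\mapsto-\eta$.
\end{itemize}
Our last two transformations differ from those of ref.~\cite{LP} by a rotation by $\pi$ about the 3-axis, which removes a factor $(-1)^s$. None of these properties refers to the target.

At twist 2 all operators have $c_{\mathsf H}=+1$. The values of $(s,c_{\mathsf P})$ are $(0,+)$ for unpolarized partons, $(0,-)$ for longitudinally polarized partons, $(1,-)$ for quark helicity flip and $(2,+)$ for gluon helicity flip.

\begin{table}[ht]
\centering
\caption{Numbers of singlets and of pairs, and total number $N_{\mathcal O}$ of operators, at each twist~\cite{LP}.}\label{tab}
\medskip
\begin{tabular}{c|c|cc|cc|c}
\hline\hline
&Twist&$s=0,\ c_{\mathsf P}=+$&$s=0,\ c_{\mathsf P}=-$&$s=\pm1$&$s=\pm2$&$N_{\mathcal O}$\\\hline
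Quark&2, 4&1&1&1&0&4\\
&3&2&2&2&0&8\\\hline
Gluon&2, 6&1&1&0&1&4\\
&3, 5&0&0&4&0&8\\
&4&4&4&0&2&12\\\hline\hline
\end{tabular}
\end{table}

\section{Parametrization}
\label{sec:param}

\subsection{Spin multipoles and orbital weight}

The matrices of Clebsch--Gordan coefficients form a basis of the $n\times n$ matrices. The correlator of $\mathcal O_s$ therefore has a unique expansion
\begin{equation}\label{multipole}
W^s_{\Lambda'\Lambda}=\left(\frac M{P^+}\right)^{t-1}\sum_{L=0}^{2j}\sum_{\mu=-L}^L\langle j\Lambda;L\mu|j\Lambda'\rangle\,w^s_{L\mu}.
\end{equation}
We use the variables
\begin{equation}
u=\frac{k_R}M,\qquad v=\frac{\Delta_R}M,\qquad r^2=|u|^2+|v|^2,\qquad\omega=\im(u^*v)=\frac{(\vk\times\vD)_z}{M^2}.
\end{equation}
Since $\mu=\Lambda'-\Lambda$, invariance under rotations about the 3-axis reads
\begin{equation}
w^s_{L\mu}(e^{i\theta}u,e^{i\theta}v)=e^{i\ell\theta}\,w^s_{L\mu}(u,v),\qquad\ell=s-\mu .
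\end{equation}
We call $\ell$ the weight of the amplitude. It reaches $2j+1$ for quarks and $2j+2$ for gluons. A function is \emph{scalar} if it has weight zero and is invariant under the reflection $(u,v)\mapsto(u^*,v^*)$. It then depends on the transverse momenta only through $\vk^2$, $\vk\cdot\vD$ and $\vD^2$. Smoothness always refers to the four components of $\vk$ and $\vD$, at fixed $x$ and $\xi$.

The defect of the pair $(u^m,v^m)$ is seen from the identity
\begin{equation}\label{pole}
uv=\frac{\vD^2\,u^2+\vk^2\,v^2}{2\,\vk\cdot\vD},
\end{equation}
in which a polynomial amplitude has singular coefficients. Such terms do occur. In the notation of eq.~\eqref{intrinsic} below, the overlap of two $P$ waves gives the weight-2 structure $\kappa_{fR}\kappa_{iR}$. It contains $\frac12(x_i-x_f)k_R\Delta_R$, which is nonzero for $\xi\neq0$.

\subsection{Multipole structures without kinematic poles}
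\label{sec:basis}

Let $A(u,v)$ and $B(u,v)$ be homogeneous polynomials of degree $m\ge1$ with real coefficients. We call the pair \emph{regular} if every smooth amplitude $w$ of weight $m$ can be written as
\begin{equation}\label{dec}
w=A\,X^a+B\,X^b,
\end{equation}
with scalar functions $X^{a,b}$ that are smooth for $r>0$ and bounded near $r=0$.

Put $w^\sharp(u,v)=w(u^*,v^*)$. The mirror image of eq.~\eqref{dec} is $w^\sharp=A^*X^a+B^*X^b$. Wherever $\omega Q\neq0$, the two equations have the unique solution
\begin{equation}\label{cramer}
X^a=\frac{w^\sharp B-wB^*}{2i\omega Q},\qquad X^b=\frac{wA^*-w^\sharp A}{2i\omega Q},\qquad Q=\frac{\im(A^*B)}\omega .
\end{equation}
The three numerators, like $\omega$, have weight zero and are odd under reflection. Hence $X^{a,b}$ and $Q$ are scalar.

We first show that division by $\omega$ is harmless. Let $N$ be smooth, of weight zero and odd under reflection. If $\omega=0$, the two momenta are collinear and the reflection acts on them as a rotation, so $N=0$. Since $|\nabla\omega|=r$, we may use $\omega$ as a local coordinate wherever $r>0$. Taylor's formula then shows that $N/\omega$ is smooth there.

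To control the origin, introduce
\begin{equation}
z_\pm=u\pm iv,\qquad|z_\pm|^2=r^2\mp2\omega .
\end{equation}
Replace both moduli $|z_\pm|$ by their arithmetic mean, keeping the phases. This brings the point to $\omega=0$ without increasing $r$, and moves it in $(u,v)$ space by the distance
\begin{equation}
\tfrac12\big||z_+|-|z_-|\big|=\frac{2|\omega|}{|z_+|+|z_-|}\leq\frac{\sqrt2\,|\omega|}r .
\end{equation}
By the mean value inequality, $\nabla N=O(r^{p+1})$ implies $N/\omega=O(r^p)$ for $p\geq 0$. Now a monomial in $u,v,u^*,v^*$ of weight $m$ has degree at least $m$. The Taylor series of the numerators in eq.~\eqref{cramer} thus start at degree $2m$ or higher, and their quotients by $\omega$ are $O(r^{2m-2})$. Since $Q$ is homogeneous of degree $2m-2$, the pair is regular whenever $Q$ has no zero at $r>0$.

A pair with this property exists for every $m$:
\begin{equation}\label{AB}
A_m=\frac{(u+iv)^m+(u-iv)^m}2,\qquad B_m=\frac{(u+iv)^m-(u-iv)^m}{2im}.
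\end{equation}
Indeed, $A_m\pm imB_m=z_\pm^m$ gives $4m\im(A_m^*B_m)=|z_-|^{2m}-|z_+|^{2m}$, so that
\begin{equation}\label{Qm}
Q_m=\frac{(r^2+2\omega)^m-(r^2-2\omega)^m}{4m\omega}=\frac1m\sum_{p\ \rm odd}\binom mp\,r^{2(m-p)}(2\omega)^{p-1}\geq r^{2m-2}.
\end{equation}
The first three pairs are
\begin{equation}
(u,\ v),\qquad(u^2-v^2,\ uv),\qquad(u^3-3uv^2,\ u^2v-\tfrac13v^3).
\end{equation}

The condition on $Q$ is also necessary. If $(A,B)$ is regular, expand $A_m$ and $B_m$ in it, with coefficient matrix $X$. Taking determinants gives $Q_m=Q\det X$, so $Q$ cannot vanish at $r>0$.

It remains to locate the zeros of $Q$. For $u\neq0$ put $\zeta=v/u$, $a(\zeta)=A(1,\zeta)$ and $b(\zeta)=B(1,\zeta)$. Then $Q=|u|^{2m-2}\im(a^*b)/\im\zeta$. At nonreal $\zeta$ this vanishes exactly when some nontrivial real combination of $a$ and $b$ has the root $\zeta$. At real $\zeta$ it equals $|u|^{2m-2}(ab'-a'b)$, which vanishes exactly when such a combination has a multiple root there. Points with $u=0$ are covered by exchanging $u$ and $v$. We conclude:

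\begin{quote}\itshape
A pair $(A,B)$ is regular if and only if every nontrivial real combination of $A$ and $B$ is a product of $m$ pairwise non-proportional real linear factors. The pair \eqref{AB} is regular for every $m$.
\end{quote}

By the Hermite--Kakeya theorem~\cite{RS}, the criterion says that the roots of $A$ and $B$ are real, simple and interlacing. For $m\geq2$ it excludes every pair containing $u^m$ or $v^m$, and also the pair $(u^2v,uv^2)$.

For negative weight we take $A_{-m}=A_m^*$ and $B_{-m}=B_m^*$. For weight zero we take $A_0=1$ and $B_0=i\omega$, as in ref.~\cite{LP}. In that case $X^a=(w+w^\sharp)/2$ and $X^b=(w-w^\sharp)/2i\omega$, and the division argument applies with $p=0$. Note that at the single point $r=0$ we assert only boundedness. For $m\geq2$ the limit there can depend on the direction.

\subsection{Constraints from parity, time reversal and hermiticity}

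Let a bar denote the reflection $a^2\mapsto-a^2$. The reflection and the time-reversal operation of section~\ref{sec:corr} map light-front boosts to light-front boosts, so their action on the states follows from the rest frame. Up to phases independent of $\Lambda$, they send $|p,\Lambda\rangle$ to $(-1)^{j-\Lambda}|\bar p,-\Lambda\rangle$ and to $|\bar p,\Lambda\rangle$, respectively. Showing only the relevant arguments, we have
\begin{align}
W^s_{\Lambda'\Lambda}(u,v)&=c_{\mathsf P}(-1)^{\Lambda'-\Lambda}\,W^{-s}_{-\Lambda',-\Lambda}(u^*,v^*),\label{WP}\\
W^s_{\Lambda'\Lambda}(u,v;\eta)&=\big[W^s_{\Lambda'\Lambda}(u^*,v^*;-\eta)\big]^*,\label{WT}\\
W^s_{\Lambda'\Lambda}(\xi,u,v)&=c_{\mathsf H}\big[W^{-s}_{\Lambda\Lambda'}(-\xi,u,-v)\big]^*.\label{WH}
\end{align}
The Clebsch--Gordan coefficients are real and satisfy
\begin{equation}
\langle j\Lambda;L\mu|j\Lambda'\rangle=(-1)^L\langle j,-\Lambda;L,-\mu|j,-\Lambda'\rangle=(-1)^\mu\langle j\Lambda';L,-\mu|j\Lambda\rangle .
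\end{equation}
Equation~\eqref{WT} thus holds for each multipole separately, while eqs.~\eqref{WP} and \eqref{WH} together are equivalent to
\begin{align}
w^s_{L\mu}(u,v)&=c_{\mathsf P}(-1)^{L+\mu}\,w^{-s}_{L,-\mu}(u^*,v^*),\label{wP}\\
w^s_{L\mu}(\xi,u,v)&=\tau\,\big[w^s_{L\mu}(-\xi,u^*,-v^*)\big]^*,\qquad\tau=c_{\mathsf H}c_{\mathsf P}(-1)^L.\label{wH}
\end{align}

\subsection{Quark and gluon GTMDs for any spin}

We define the GTMDs by eq.~\eqref{multipole} and
\begin{equation}\label{GTMD}
w^s_{L\mu}=A_{s-\mu}\,X^{s,a}_{L\mu}+B_{s-\mu}\,X^{s,b}_{L\mu}.
\end{equation}
By eq.~\eqref{wP} it suffices to keep $s>0$ with any $\mu$, and $s=0$ with $\mu\leq0$. The only amplitude related to itself is the one with $s=\mu=0$. There $X^b$ vanishes if $c_{\mathsf P}=(-1)^L$, and $X^a$ vanishes otherwise. At rank $L$, a singlet therefore contributes $2L+1$ functions and a pair contributes $2(2L+1)$.

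Under $(u,v)\mapsto(u^*,v^*)$ all structures are complex conjugated. Under $v\mapsto-v$, $A_\ell$ is even and $B_\ell$ is odd. By uniqueness of the coefficients, eqs.~\eqref{WT} and \eqref{wH} become
\begin{equation}\label{Xsym}
X^*(\eta)=X(-\eta),\qquad X^{a*}(\Delta)=\tau X^a(-\Delta),\qquad X^{b*}(\Delta)=-\tau X^b(-\Delta),
\end{equation}
where $-\Delta$ reverses the signs of $\xi$ and $\vk\cdot\vD$. These relations eliminate no further function. In summary:

\begin{quote}\itshape
A spin-$j$ hadron has $N_{\mathcal O}(2j+1)^2$ complex GTMDs at each twist, in total $16(2j+1)^2$ for quarks and $36(2j+1)^2$ for gluons. They are given by eqs.~\eqref{cramer} and \eqref{GTMD}, and eq.~\eqref{Xsym} exhausts the remaining constraints from parity, time reversal and hermiticity. If the correlator is smooth, they are smooth except possibly at $\vk=\vD=\vec0$, where they remain bounded.
\end{quote}

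\section{Positivity domain at leading twist}
\label{sec:pos}

\subsection{Light-front helicity amplitudes as a kernel}

We now take $|\xi|<x<1$. The momentum fraction and transverse momentum of the parton relative to the initial and to the final hadron are
\begin{equation}\label{intrinsic}
x_i=\frac{x+\xi}{1+\xi},\quad\vq_i=\vk-\frac{1-x_i}2\,\vD,\qquad x_f=\frac{x-\xi}{1-\xi},\quad\vq_f=\vk+\frac{1-x_f}2\,\vD.
\end{equation}
The points $\alpha_{i,f}=(x_{i,f},\vq_{i,f})$ range independently over $(0,1)\times\mathbb R^2$, and
\begin{equation}\label{Dvec}
\vec D=\vq_f-\vq_i=\frac{1-x}{1-\xi^2}\,\vD,\qquad\vq_i\times\vq_f=\vk\times\vec D.
\end{equation}
The twist-2 helicity amplitudes~\cite{LP} form the $2n\times2n$ matrix
\begin{equation}
K(\alpha_f,\alpha_i)=\frac{\mathcal N}2\begin{pmatrix}W^{\rm unp}+W^{\rm long}&\pm W^s\\ \pm W^{-s}&W^{\rm unp}-W^{\rm long}\end{pmatrix},
\end{equation}
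whose blocks are labeled by the parton helicities $\lambda',\lambda$. For quarks, $s=1$, $\mathcal N=1$ and the upper sign applies. For gluons, $s=2$, $\mathcal N=x/\sqrt{x^2-\xi^2}$ and the lower sign applies.

Let $J=\operatorname{diag}(\Lambda-\lambda)$, let $\mathsf F$ be the matrix that reverses both helicities, and put $Y=\mathsf Fe^{i\pi J}$. Then
\begin{equation}
Y^\dagger=Y,\qquad Y^2=\mathds 1,\qquad\Tr Y=0,\qquad YJ=-JY,\qquad Y^*=\pm Y.
\end{equation}
Invariance under a rotation $R_\theta$, and eq.~\eqref{WP}, take the form
\begin{equation}\label{cov}
K(R_\theta\alpha',R_\theta\alpha)=e^{-i\theta J}K(\alpha',\alpha)e^{i\theta J},\qquad K(\bar\alpha',\bar\alpha)=YK(\alpha',\alpha)Y.
\end{equation}
By eq.~\eqref{WT}, the kernel with reversed Wilson lines is $\check K(\alpha',\alpha)=K(\bar\alpha',\bar\alpha)^*$. The GPD limit does not depend on $\eta$, so we require
\begin{equation}\label{Teven}
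G[K]=G[\check K],\qquad G[K]=\int\ud^2\kappa\;K(x_f,\vq+\vec D;\,x_i,\vq).
\end{equation}
Finally, inserting intermediate states between the two fields gives the overlap form $K(\alpha',\alpha)=\Psi(\alpha')^\dagger\Psi(\alpha)$~\cite{DFJK}. Here $\Psi(\alpha)$ maps the helicity space to the space of spectator states. For any finite set of points $\alpha_p$ and vectors $\chi_p$ it follows that
\begin{equation}\label{psd}
\sum_{p,p'}\chi_{p'}^\dagger K(\alpha_{p'},\alpha_p)\chi_p\geq0 .
\end{equation}

We take eq.~\eqref{psd} as a hypothesis. It has the same status as the positivity used for TMDs and GPDs in refs.~\cite{BBHM,Pob3}: it holds in the overlap representation, but ultraviolet and rapidity subtractions need not preserve it (see e.g.\ ref.~\cite{CRS}). We call $K$ \emph{admissible} if it is continuous, has a diagonal integrable in $\vq$, and obeys eqs.~\eqref{cov}--\eqref{psd}. All statements of sufficiency and optimality refer to this class. We do not impose polynomiality, sum rules or any QCD dynamics.

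\subsection{Partial-wave solution}
\label{sec:pw}

Write $\alpha=(\rho,\phi)$, with radial point $\rho=(x,|\vq|)$, $\vq\neq\vec0$, and azimuth $\phi$. By eq.~\eqref{cov}, the matrix
\begin{equation}\label{Khat}
\hat K(\rho',\rho;\varphi)=e^{i\phi'J}K(\alpha',\alpha)\,e^{-i\phi J}
\end{equation}
depends on the azimuths only through $\varphi=\phi'-\phi$, and satisfies $\hat K(-\varphi)=Y\hat K(\varphi)Y$. The matrix $\Phi(\rho)=\hat K(\rho,\rho;0)$ contains all twist-2 TMDs. It is positive semidefinite and commutes with $Y$. The unpolarized TMD is $f_1=\Tr\Phi/n$.

Let $\nu$ run over $\mathbb Z$ or $\mathbb Z+\frac12$, whichever contains the eigenvalues of $J$. Physically, $\nu$ is the angular momentum of the spectators along the 3-axis. The Fourier series of $\hat K$ is
\begin{equation}\label{pw}
\hat K(\rho',\rho;\varphi)=\sum_\nu e^{i\nu\varphi}K_\nu(\rho',\rho),\qquad K_{-\nu}=YK_\nu Y.
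\end{equation}
Applying eq.~\eqref{psd} to vectors $e^{i\phi(\nu-J)}\chi_p$ and integrating over the azimuths shows that each $K_\nu$ is a positive kernel in $(\rho',\rho)$. The continuous function $\Tr\hat K(\rho,\rho;\varphi)$ then has non-negative Fourier coefficients, which are summable by Fej\'er's theorem. By the Cauchy--Schwarz inequality, the series \eqref{pw} converges absolutely for all $\rho',\rho$.

Conversely, any continuous sum \eqref{pw} of positive kernels defines a $K$ obeying eqs.~\eqref{cov} and \eqref{psd}. We show that eq.~\eqref{Teven} can always be restored without changing $K$ on a given compact set of radial points. Multiply $K$ by $h(\rho')h(\rho)$, where $h$ is a real, smooth, compactly supported function equal to $1$ on that set. Call the result $K^{(0)}$, and define
\begin{equation}
K^{(1)}(x',\vq\,';x,\vq)=\int_0^{2\pi}\frac{\ud\theta}{2\pi}\,\check K^{(0)}\big(x',\vq\,'-R_\theta\vec d;\ x,\vq-R_\theta\vec d\,\big).
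\end{equation}
The kernel $\check K^{(0)}$ obeys eqs.~\eqref{cov} and \eqref{psd}, and so does this average of its translates. A common translation of $\vq$ and $\vq\,'$ leaves $G$ unchanged. Hence $G[K^{(1)}]=G[\check K^{(0)}]$ and $G[\check K^{(1)}]=G[K^{(0)}]$, and the sum $K^{(0)}+K^{(1)}$ is admissible. For large $|\vec d|$, the term $K^{(1)}$ vanishes on the support of $h$.

On compact sets of radial points, eq.~\eqref{pw} with positive $K_\nu$ is therefore the general solution of all the constraints.

\subsection{Allowed values of the GTMDs}

Fix a kinematic point with $\vq_i,\vq_f\neq\vec0$ and $\rho_i\neq\rho_f$. The last condition excludes only $\xi=\vk\cdot\vD=0$. Let $\varphi$ be the angle from $\vq_i$ to $\vq_f$, and write $\Phi_{i,f}=\Phi(\rho_{i,f})$ and $\hat K=\hat K(\rho_f,\rho_i;\varphi)$. Restricting $K_\nu$ to the two radial points gives matrices
\begin{equation}\label{sdp1}
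\mathcal M_\nu=\begin{pmatrix}\Phi_{f\nu}&C_\nu\\C_\nu^\dagger&\Phi_{i\nu}\end{pmatrix}\geq0,\qquad\mathcal M_{-\nu}=(Y\oplus Y)\,\mathcal M_\nu\,(Y\oplus Y),
\end{equation}
such that
\begin{equation}\label{sdp2}
\sum_\nu\Phi_{f\nu}=\Phi_f,\qquad\sum_\nu\Phi_{i\nu}=\Phi_i,\qquad\sum_\nu e^{i\nu\varphi}C_\nu=\hat K .
\end{equation}
Every such family is realized. Take real bump functions $h_f,h_i$ with disjoint supports, equal to $1$ at $\rho_f$ and $\rho_i$ respectively. Put $K_\nu(\rho',\rho)=\sum_{a,b\in\{f,i\}}h_a(\rho')h_b(\rho)(\mathcal M_\nu)_{ab}$ and apply section~\ref{sec:pw}. (For $\rho_i=\rho_f$ the same holds with one bump function, provided the four blocks of $\mathcal M_\nu$ are equal.)

Let $\mathcal B_\varphi$ be the set of matrices $\sum_\nu e^{i\nu\varphi}C_\nu$ obtained when $\Phi_f=\Phi_i=\mathds1$. For general TMDs, the allowed amplitudes are exactly
\begin{equation}\label{range}
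\hat K=\Phi_f^{1/2}\,C\,\Phi_i^{1/2},\qquad C\in\mathcal B_\varphi .
\end{equation}
To realize such a $\hat K$, multiply each $\mathcal M_\nu$ on both sides by $(\Phi_f\oplus\Phi_i)^{1/2}$, which commutes with $Y\oplus Y$. For the converse, note that positivity makes each $\mathcal M_\nu$ vanish on the null space of $\Phi_f\oplus\Phi_i$. Multiply on both sides by the pseudo-inverse of the square root. Then add half the projector on the null space to each of $\mathcal M_{\pm\nu_0}$, for some $\nu_0\neq0$.

We now determine the size of $\mathcal B_\varphi$. The set is convex. It is invariant under left and right multiplication by unitary matrices commuting with $Y$. For unit vectors $\chi,\chi'$,
\begin{equation}
|\chi'^\dagger C\chi|\leq\sum_\nu\big(\chi'^\dagger\Phi_{f\nu}\chi'\big)^{1/2}\big(\chi^\dagger\Phi_{i\nu}\chi\big)^{1/2}\leq1,
\end{equation}
so $\mathcal B_\varphi$ lies in the unit ball $\|C\|\leq1$ of the operator norm. This is the Cauchy--Schwarz bound.

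For an inner bound, choose a basis in which $Y$ is a direct sum of $n$ Pauli matrices $\sigma_3$, and consider one $2\times2$ block. Set all four blocks of $\mathcal M_{\pm\nu}$ equal to the projector $(1\pm\sigma_2)/2$, adding the two if $\nu=0$, and let all other terms vanish. Equation~\eqref{sdp1} holds, and $C=e^{i\nu\varphi\sigma_2}$. By convexity and the symmetry $C\mapsto-C$, we obtain $\beta e^{i\theta\sigma_2}$ whenever the complex number $\beta e^{i\theta}$ belongs to
\begin{equation}
\mathcal P_\varphi=\text{convex hull of }\{\pm e^{i\nu\varphi}\}_\nu .
\end{equation}

Suppose $\mathcal P_\varphi$ contains the circle of radius $\beta$. Taking direct sums, $\mathcal B_\varphi$ contains $\beta\bigoplus_{a=1}^ne^{i\theta_a\sigma_2}$ for all angles $\theta_a$. The cosine-sine decomposition~\cite{Bhatia} states that every $2n\times2n$ unitary matrix equals $V\big(\bigoplus_ae^{i\theta_a\sigma_2}\big)V'$, with $V,V'$ unitary and commuting with $Y$. So $\mathcal B_\varphi$ contains $\beta$ times every unitary matrix. By the singular value decomposition, every contraction is the mean of two unitary matrices. Hence $\mathcal B_\varphi$ contains the whole ball $\|C\|\leq\beta$.

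If $\varphi/\pi$ is irrational, the points $e^{i\nu\varphi}$ are dense in the unit circle, and any $\beta<1$ is possible. If $\varphi=\pi p/q$ in lowest terms, then $e^{i\varphi}$ and $-1$ generate the $2q$-th roots of unity. For integer and half-integer $\nu$ alike, $\mathcal P_\varphi$ is then a regular $2q$-gon, and we may take $\beta=\cos(\pi/2q)$.

This value cannot be increased. For any matrix $\Gamma$, the relation $C_{-\nu}=YC_\nu Y$ gives
\begin{equation}
\Tr(\Gamma\hat K)=\sum_\nu\Tr(\Gamma_\nu C_\nu),\qquad\Gamma_\nu=\tfrac12\big(e^{i\nu\varphi}\Gamma+e^{-i\nu\varphi}Y\Gamma Y\big).
\end{equation}
Positivity of $\mathcal M_\nu$ bounds the trace norm by $\|C_\nu\|_1\leq(\Tr\Phi_{f\nu}\Tr\Phi_{i\nu})^{1/2}$. Summing over $\nu$ yields
\begin{equation}\label{dual}
|\Tr(\Gamma\hat K)|\leq\sup_\nu\|\Gamma_\nu\|\,\sqrt{\Tr\Phi_f\Tr\Phi_i}.
\end{equation}
Let $\theta$ be the direction normal to an edge of $\mathcal P_\varphi$, and take $\Gamma=e^{-i\theta\sigma_2}$ in every block. Then $\Gamma_\nu=\cos(\nu\varphi-\theta\sigma_2)$ and $\sup_\nu\|\Gamma_\nu\|=\cos(\pi/2q)$. By eq.~\eqref{dual}, $\beta\Gamma^\dagger$ lies outside $\mathcal B_\varphi$ for every larger $\beta$.

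At a rational angle, $e^{i\nu\varphi}$ has period $2q$ in $\nu$. The matrices $\mathcal M_\nu$ can then be collected into $|\nu|\leq q$, with the class of $\nu=\pm q$, if present, shared equally between the two ends. We have established the following:

\begin{quote}\itshape
Let $\Phi_i,\Phi_f$ be any positive semidefinite TMD matrices commuting with $Y$, at two distinct radial points. Values of the $4(2j+1)^2$ twist-2 GTMDs occur together with these TMDs in an admissible kernel if and only if eq.~\eqref{range} holds. For irrational $\varphi/\pi$, the set $\mathcal B_\varphi$ lies between the open and the closed unit ball. For $\varphi=\pi p/q$ in lowest terms, it is given by finitely many linear matrix inequalities, and the largest ball about the origin that it contains has radius $\cos(\pi/2q)$.
\end{quote}

By eq.~\eqref{Dvec}, $\sin\varphi\neq0$ is equivalent to $\omega\neq0$. At such points eqs.~\eqref{cramer} and \eqref{wP} make the map from the GTMDs to $\hat K$ a linear bijection, and $\mathcal B_\varphi$ has nonempty interior. For invertible $\Phi_{i,f}$, the real and imaginary parts of all twist-2 GTMDs can therefore be varied independently. For the nucleon, the independence of $F_{1,4}$ and $G_{1,1}$ was addressed in ref.~\cite{Kanazawa}.

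\subsection{Unpolarized quarks in a nucleon}

For $j=1/2$ and in the notation of ref.~\cite{MMS}, one has $\sqrt{1-\xi^2}\,W^{\rm unp}_{++}=F_{1,1}+i\omega F_{1,4}$~\cite{LP}. The amplitude $W^{\rm unp}_{++}$ is a positive kernel of weight zero with diagonal $f_1$. By section~\ref{sec:pw},
\begin{equation}
W^{\rm unp}_{++}=\sum_{l\in\mathbb Z}c_l\,e^{il\varphi},\qquad|c_l|^2\leq a_{il}\,a_{fl},\qquad\sum_la_{il}=f_1(\rho_i),\quad\sum_la_{fl}=f_1(\rho_f),
\end{equation}
with non-negative $a_{il},a_{fl}$. Separating the parts even and odd in $\varphi$ gives
\begin{equation}
F_{1,1}=\sqrt{1-\xi^2}\sum_lc_l\cos l\varphi,\qquad\omega F_{1,4}=\sqrt{1-\xi^2}\sum_lc_l\sin l\varphi .
\end{equation}
With $\mathcal F=[(1-\xi^2)f_1(\rho_i)f_1(\rho_f)]^{1/2}$, we find $|F_{1,1}\pm i\omega F_{1,4}|\leq\mathcal F$ at every angle. At a right angle, even $l$ contribute only to $F_{1,1}$ and odd $l$ only to $F_{1,4}$. Therefore
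\begin{equation}\label{square}
|F_{1,1}|+\frac{|\vk\times\vD|}{M^2}\,|F_{1,4}|\leq\mathcal F\qquad\text{for}\quad\vq_i\cdot\vq_f=0 .
\end{equation}
This is saturated with the waves $l=0,1$ alone. The condition $\|C\|\leq1$ would allow the left-hand side to reach $\sqrt2\,\mathcal F$.

The effect is not confined to one angle. For $\varphi=\pi/2+\delta$ we have $|\cos l\varphi|+|\sin l\varphi|\leq1+|l\delta|$. Equation~\eqref{square} then holds with $\mathcal F$ multiplied by $1+|\delta|\sqrt{\langle|l|\rangle_i\langle|l|\rangle_f}$, where the averages are taken with the weights $a_{il}$ and $a_{fl}$.

\section{TMD and GPD limits}
\label{sec:proj}

\subsection{Forward limit}

At $\Delta=0$ all $B_\ell$ vanish, and $A_\ell$ becomes $u^\ell$ for $\ell\geq0$ and $(u^*)^{|\ell|}$ for $\ell<0$. By eq.~\eqref{Qm} the basis stays regular as $\vD\to\vec0$ at any $\vk\neq\vec0$. The TMDs are thus the forward values of the functions $X^a$. By eq.~\eqref{Xsym}, they are real and T-even for $\tau=+1$, and imaginary and T-odd for $\tau=-1$.

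At rank $L$, a pair of operators gives $2L+1$ TMDs. A singlet gives $L+1$ if $c_{\mathsf P}=(-1)^L$ and $L$ otherwise. Since both signs of $c_{\mathsf P}$ occur equally often in table~\ref{tab}, each twist has
\begin{equation}\label{count}
\tfrac12N_{\mathcal O}(2L+1)
\end{equation}
TMDs of rank $L$. The totals are $8(2j+1)^2$ for quarks and $18(2j+1)^2$ for gluons.

This reproduces the 32 quark and 72 gluon TMDs of the nucleon~\cite{LP}, the $10+20+10$ tensor-polarized quark TMDs~\cite{KS}, and the twist-2 count $4L+2$ of ref.~\cite{LK}. For twist-2 quarks at $L=3$, the sign $\tau$ gives three T-odd and eleven T-even functions, also in agreement with ref.~\cite{LK}.

\subsection{Integration over transverse momentum}

Let $\vD\neq\vec0$ and $\ell\geq0$, and assume convergence at large $\vk$. Reflecting $\vk$ about $\vD$ leaves the GTMDs unchanged and conjugates $A_\ell/v^\ell$ and $B_\ell/v^\ell$. The integral is also independent of $\eta$, so by eq.~\eqref{Xsym} only the real parts of the GTMDs contribute. Hence
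\begin{equation}
\int\ud^2k_T\,w^s_{L\mu}=v^\ell\,\mathcal X^s_{L\mu},\qquad\mathcal X^s_{L\mu}=\int\ud^2k_T\left[\re\frac{A_\ell}{v^\ell}\,\re X^{s,a}_{L\mu}+\re\frac{B_\ell}{v^\ell}\,\re X^{s,b}_{L\mu}\right].
\end{equation}
For $\ell<0$ one replaces $v^\ell$ by $(v^*)^{|\ell|}$. For a smooth correlator both terms are locally integrable, so no principal-value prescription is needed. There is one real GPD for each function $X^a$, so eq.~\eqref{count} counts the GPDs too. From eq.~\eqref{wH},
\begin{equation}
\mathcal X^s_{L\mu}(-\xi)=(-1)^\ell\,\tau\,\mathcal X^s_{L\mu}(\xi).
\end{equation}

\subsection{Bound on GPDs from TMDs}

For $x>|\xi|$, the matrix $G[K]$ of eq.~\eqref{Teven} contains all twist-2 GPDs. Equation~\eqref{range} implies $\|K\|_1\leq(\Tr\Phi_f\Tr\Phi_i)^{1/2}$. Integrating over $\vq$, we obtain for any spin
\begin{equation}\label{gpdbound}
\|G[K]\|_1\leq(2j+1)\,\Omega,\qquad\Omega=\int\ud^2\kappa\,\sqrt{f_1(x_f,|\vq+\vec D|)\,f_1(x_i,|\vq|)}.
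\end{equation}
Given any continuous, non-negative $f_1$ integrable in $\vq$, the kernel $K=\frac12\sqrt{f_1(\rho')f_1(\rho)}\,\mathds1$ is admissible and has this unpolarized TMD. It gives equality at all $x,\xi,\vD$ at once. The right-hand side of eq.~\eqref{gpdbound} is therefore the best possible bound on $\|G[K]\|_1$ in terms of $f_1$. The extremal kernel is the overlap of a single real wave function, of the kind used in models~\cite{DFJK,MH}.

For quarks in a nucleon, the trace of $G[K]$ over the quark helicity is
\begin{equation}
\frac1{\sqrt{1-\xi^2}}\begin{pmatrix}(1-\xi^2)H-\xi^2E&-\Delta_LE/2M\\\Delta_RE/2M&(1-\xi^2)H-\xi^2E\end{pmatrix}.
\end{equation}
Its two singular values are equal, and a partial trace does not increase the trace norm. It follows that
\begin{equation}\label{HE}
\big[(1-\xi^2)H-\xi^2E\big]^2+\frac{\vD^2}{4M^2}\,E^2\leq(1-\xi^2)\,\Omega^2 .
\end{equation}

Pobylitsa's inequality~\cite{Pob1} is eq.~\eqref{HE} with $\Omega^2$ replaced by the product $f_1(x_i)f_1(x_f)$ of collinear distributions. By the Cauchy--Schwarz inequality, $\Omega^2$ never exceeds this product. It also tends to zero at large momentum transfer, because $\Omega$ is the overlap of two square-integrable functions displaced by $\vec D$. For Gaussian TMDs with $\langle\vq^{\,2}\rangle=\gamma_{i,f}$ at $x_{i,f}$,
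\begin{equation}
\Omega^2=f_1(x_i)f_1(x_f)\,\frac{4\gamma_i\gamma_f}{(\gamma_i+\gamma_f)^2}\,\exp\!\left[-\frac{(1-x)^2\,\vD^2}{(1-\xi^2)^2(\gamma_i+\gamma_f)}\right].
\end{equation}
A Gaussian $f_1$ thus forces all twist-2 GPD helicity amplitudes to fall at least exponentially in $\vD^2$, at fixed $x$ and $\xi$. Since eq.~\eqref{gpdbound} is an inequality, it does not conflict with the absence of nontrivial identities between GPDs and TMDs found in refs.~\cite{MMSG,MMS}.

\section{Conclusions}

We have extended the multipole parametrization of the quark and gluon correlators from spin $1/2$ to arbitrary spin, at all twists. The structures \eqref{AB} keep the number of GTMDs minimal and remove the kinematic poles of the standard basis. Among real homogeneous pairs, this is achieved exactly by those with real interlacing roots. The argument uses only rotations and reflections of two transverse vectors, so it also applies to transition amplitudes and, where they are smooth, to correlators in position space.

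At leading twist and for $x>|\xi|$, we have solved the constraints from symmetry and parton-model positivity, and found the exact range of the GTMDs at given TMDs. At rational angles this range is smaller than the Cauchy--Schwarz inequality suggests, with eq.~\eqref{square} as the simplest example. After integration, positivity gives an optimal bound on the GPDs in terms of the unpolarized TMD. These results can be used to test models and joint parametrizations of GPDs and TMDs. The positivity analysis does not cover higher twists or the region $|x|<|\xi|$, and it applies to renormalized distributions only where eq.~\eqref{psd} remains valid.

\appendix
\section{Relation to the spin-$1/2$ multipole basis}

For $j=1/2$, the sum in eq.~\eqref{multipole} is the matrix
\begin{equation}
\begin{pmatrix}w^s_{00}+\frac1{\sqrt3}\,w^s_{10}&-\sqrt{\frac23}\,w^s_{11}\\[1mm]\sqrt{\frac23}\,w^s_{1,-1}&w^s_{00}-\frac1{\sqrt3}\,w^s_{10}\end{pmatrix}.
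\end{equation}
Amplitudes of weight $0,1,2,3$ are called $S,P,D,F$ in ref.~\cite{LP}. Let $X^{a,b}$ be the coefficients of one such amplitude in our basis. For weights $0$ and $1$ the two bases coincide. For weight 2, where $w=u^2D_a+v^2D_b$, eq.~\eqref{pole} gives
\begin{equation}
D_a=X^a+\frac{\vD^2}{2\,\vk\cdot\vD}\,X^b,\qquad D_b=-X^a+\frac{\vk^2}{2\,\vk\cdot\vD}\,X^b .
\end{equation}
For weight 3, where $w=u^3F_a+v^3F_b$, we multiply eq.~\eqref{pole} by $u$ and by $v$ and solve for $u^2v$ and $uv^2$. The result is
\begin{align}
F_a&=X^a+\vD^2\,\frac{2(\vk\cdot\vD)\,X^b-3\vD^2\,X^a}{4(\vk\cdot\vD)^2-\vk^2\vD^2},\\
F_b&=-\frac13X^b+\vk^2\,\frac{\vk^2\,X^b-6(\vk\cdot\vD)\,X^a}{4(\vk\cdot\vD)^2-\vk^2\vD^2}.
\end{align}
For a generic smooth amplitude, $D_{a,b}$ thus have poles when the angle between $\vk$ and $\vD$ is $90^\circ$, and $F_{a,b}$ have poles when it is $60^\circ$ or $120^\circ$. The functions $X^{a,b}$ are smooth at all these angles.

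\end{document}
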